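\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{examp}[theo]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OM}{\overline{\mathcal{O}_M}}
\numberwithin{equation}{section}
\journal{-}

\begin{document}
\begin{frontmatter}
\title{Every generic singularity of a Dynkin quiver locus is a Segre cone or a quadric cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

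\begin{abstract}
A generic singularity of a quiver locus is its singularity at a general point of an irreducible component of the singular locus. In type A these singularities are known through the connection with Schubert varieties. In this paper, we classify them for all Dynkin quivers over the complex numbers, including $E_6$, $E_7$ and $E_8$. The transversal slice is always the cone over an even-dimensional quadric or over a product of at most four projective spaces, and we determine exactly which products occur in each type. The proof uses the torus acting on the slice and a multilinear parametrization of extensions. As corollaries, every singularity in codimension three is an ordinary double point, and each of the types $D$, $E_6$, $E_7$, $E_8$ has singularities that occur in none of the preceding types.
\end{abstract}
\begin{keyword}
Quiver locus \sep Dynkin quiver \sep singular locus \sep transversal slice \sep Segre variety
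\MSC 16G20 \sep 14B05 \sep 14L30 \sep 14M15
\end{keyword}
\end{frontmatter}

\section{Introduction}

The closure of an isomorphism class in the representation space of a quiver is called a quiver locus. Much of what is known about the singularities of Dynkin quiver loci comes from comparing them with Schubert varieties. Zelevinsky \cite{Zel} and Lakshmibai and Magyar \cite{LM} made this comparison for equioriented quivers of type A, and Kinser and Rajchgot \cite{KRA} made it for bipartite ones. Xu and Zhang \cite{XZ} then identified every type A quiver locus with a Kazhdan-Lusztig variety. As the next problems they proposed the study of singular loci and the passage to the other Dynkin types. In type D, Bobi\'nski and Zwara \cite{BZ} showed that the singularities are those of Schubert varieties in products of two Grassmannians, see also \cite{KRD}.

The singular locus of a type A Schubert variety was described in \cite{BW,Cor,KLR,Man1}. Cortez \cite{Cor} and Manivel \cite{Man2} proved that the singularity along each of its components is a cone of matrices of rank at most one or a quadric cone. This settles the same question for type A quiver loci. Two theorems in this direction hold for all Dynkin quivers. Bongartz \cite{Bon} proved that a minimal degeneration always gives a cone of matrices of rank at most one, and Zwara \cite{Z2} proved that the loci are regular in codimension two. To our knowledge, the generic singularities have not been determined outside type A. The aim of this paper is to determine them in all types.

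We work over $\C$. Let $Q$ be a connected Dynkin quiver and $M\in rep_Q(\mathbf d)$, and let $\cO_M$ be the $\mathrm{GL}(\mathbf d)$-orbit of $M$. Every irreducible component of the singular locus of $\OM$ has a dense orbit $\cO_N$. The smooth equivalence class of $(\OM,N)$ is called a \textbf{generic singularity}. Let $m(Q)$ be the largest coefficient of the highest root, so that
$$m(Q)=1,2,3,4,6\quad\text{in types } A,D,E_6,E_7,E_8 .$$
We denote by $\Sigma(a_1,\dots,a_r)$ the affine cone over the Segre embedding of $\PP^{a_1}\times\dots\times\PP^{a_r}$, and by $\Theta(r)$ the quadric cone $x_1y_1+\dots+x_ry_r=0$ in $\C^{2r}$.

\begin{theo}[Theorem \ref{MAIN} and Proposition \ref{occur}]\label{intro1}
Every generic singularity of a quiver locus of $Q$ is the vertex of exactly one of the following cones:
\begin{itemize}
\item[(1)] $\Sigma(a,b)$ with $a\geq b\geq1$;
\item[(2)] $\Sigma(a,b,c)$ with $a\geq b\geq c\geq 1$ and $c<m(Q)$;
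\item[(3)] $\Sigma(a,b,1,1)$ with $a\geq b\geq1$, where $Q$ is of type $E_7$ or $E_8$;
\item[(4)] $\Theta(r)$ with $r\geq3$.
\end{itemize}
More precisely, the transversal slice is isomorphic to this cone. Conversely, if $Q\neq A_1$, then all the cones in (1)--(3) occur, whatever the orientation is. The cones in (4) occur whenever $Q$ has a directed path of length two.
\end{theo}

In type A we recover the list of Cortez and Manivel, without using Schubert varieties. In all types we recover Zwara's theorem, and we obtain the next case: in codimension three there are only ordinary double points. The list also shows that the Schubert varieties used for types A and D cannot model the singularities of type E (Corollary \ref{hier}). The theorem identifies the singularity along each component. We do not give a combinatorial rule listing the components for a given $M$.

The proof is an induction on the number of indecomposable summands of $N$. The torus scaling these summands acts on the slice, and its weights are roots of type A for every $Q$. The exceptional types enter through the weight spaces, which have dimension up to six and contain nonlinear strata. The following result controls them.

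\begin{theo}[Theorem \ref{pure}]\label{intro2}
Let $V,W$ be indecomposable, and stratify $\PP(\Ext^1(W,V))$ by the isomorphism class of the middle term. If the closure of a stratum is smooth, then it is a linear subspace or a quadric surface.
\end{theo}

We need neither the normality nor the defining ideals of quiver loci. The slices and the stratified extension spaces go back to Bongartz \cite{Bon}. Proposition \ref{factor} orders the summands of a module as in Reineke's desingularizations \cite{Rei}. Section \ref{twosec} contains a weighted version of the drums of \cite{ORSW}, and it reproves the case of Sato's theorem \cite{Sato} that we use.

The paper is arranged as follows. In Section 2, we recall transversal slices and attach a directed graph to each slice. In Section 3, we study slices contained in one extension space and prove Theorem \ref{intro2}. In Section 4, we treat the three possible shapes of the graph and prove the classification. In Section 5, we realize the cones in the list and deduce the corollaries.

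\section{Dynkin quiver loci}

We write $[X,Y]=\dim\Hom(X,Y)$. Every indecomposable $X$ has $\End X=\C$ and a dense orbit. We fix a total order on the indecomposables such that
\begin{equation}\label{order}
\Hom(X,Y)\neq0\Rightarrow X\preceq Y,\qquad \Ext^1(Y,X)\neq0\Rightarrow X\prec Y .
\end{equation}
The derived category $D^b(Q)$ does not depend on the orientation, and every orbit of the translation $\tau$ on its indecomposable objects contains a projective module \cite{Hap}.

\subsection{Transversal slices}

Let $N=N_1\oplus\dots\oplus N_n$ with indecomposables $N_1\preceq\dots\preceq N_n$. In the $(i,j)$-block of $rep_Q(\mathbf d)$ we choose a subspace $E_{ij}$ mapping isomorphically onto $\Ext^1(N_j,N_i)$. It is zero unless $i<j$. Put $E=\bigoplus E_{ij}$, and $N_\xi=N+\xi$ for $\xi\in E$. The torus $T=(\C^*)^n\subset\Aut N$ acts on $E_{ij}$ with weight $\varepsilon_i-\varepsilon_j$, and it contracts $E$ to $0$. As $E$ is complementary to the tangent space of $\cO_N$, the map $\mathrm{GL}(\mathbf d)\times E\to rep_Q(\mathbf d)$, $(g,\xi)\mapsto gN_\xi$, is smooth.

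\begin{defn}
For $N\in\OM$, the \textbf{slice} is the reduced variety $S=S(M,N)=\{\xi\in E\mid N_\xi\in\OM\}$. Its dense open subset $S^\circ=\{\xi\mid N_\xi\cong M\}$ is called a \textbf{stratum} of $E$. We call $S$ \textbf{isolated} if $S\setminus0$ is smooth.
\end{defn}

The pairs $(S,\xi)$ and $(\OM,N_\xi)$ are smoothly equivalent. So the generic singularities are the isolated slices that are singular at $0$. Every slice is irreducible, because all its components contain $0$ and $\OM$ is unibranch \cite{Z1}.

\begin{lem}\label{derived}
For indecomposable modules $V,W$ we have $\dim\Ext^1(W,V)\leq m(Q)$. Let $Q'$ be any orientation of the same diagram. The stratified spaces $\Ext^1(W,V)$ of dimension at least $2$ are exactly the spaces $X_i$ of dimension at least $2$, where $X$ is an indecomposable representation of $Q'$, $i$ is a vertex, and $X_i=\Hom(P_i,X)$ is stratified by the isomorphism class of the cone in $D^b(Q')$.
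\end{lem}
\begin{proof}
The strata of $\Hom(W,V[1])$ are given by cones, so triangle equivalences preserve them. Move $W$ to a projective $P_i$ of $Q'$. If the space is nonzero, $V[1]$ becomes a module $X$, and this also gives the bound. Conversely, move $X[-1]$ to a projective $V$ of $Q$, and let $W$ be the image of $P_i$. Then $\Hom(V,\tau W)\cong X_i^*$ has dimension at least $2$. So $\tau W$ is a non-injective module, and $W$ is a module.
\end{proof}

\subsection{The graph of a slice}

The \textbf{graph} $\Gamma$ of $S$ has vertices $1,\dots,n$, with an edge $i\to j$ when $\varepsilon_i-\varepsilon_j$ is a weight of the tangent space $T_0S$. We use the same definition for $T$-stable subvarieties. By Nakayama's lemma, the coordinates belonging to edges generate $\C[S]$. Hence the projection $S\to E_{ij}$ is zero unless $\Gamma$ has a directed path from $i$ to $j$. A path $p\to q\to s$ is called a \textbf{2-path}. Passing to dual representations reverses $Q$ and $\Gamma$, so every statement below has a dual.

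A partition of $\{1,\dots,n\}$ determines the subtorus of $T$ that is constant on each block. When we name only some of the blocks, the others are singletons.

\begin{lem}\label{fixed}
Let $S$ be isolated. Every irreducible component of the fixed locus of such a subtorus in $S$ is a product of isolated slices, one for each block. If two of these slices are nonzero, then the component is smooth.
\end{lem}
\begin{proof}
For a fixed point $\xi$, the module $N_\xi$ is a direct sum over the blocks. So the fixed locus is a finite union of products of strata. It is smooth outside $0$, being a torus fixed locus in a smooth variety. A product of two varieties of positive dimension cannot have an isolated singular point.
\end{proof}

In particular, if $\Gamma$ is disconnected, then $S$ is smooth or is a slice with fewer summands. A smooth slice is an affine space, because $T$ contracts it.

\begin{lem}\label{retract}
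Let $S$ be isolated, and suppose $S\subset E^0\oplus E^1$, where a cocharacter of $T$ has weight $w$ on $E^w$. Then $S'=S\cap E^0$ is the image of $S$ in $E^0$, and the fibres of $S\to S'$ over $S'\setminus0$ form a vector subbundle $\cF\subset E^1\otimes\cO$.
\end{lem}
\begin{proof}
The projection is the limit under the cocharacter. It is a retraction, so it is smooth at each $x\in S'\setminus0$, and then along the whole fibre by equivariance. This fibre is a cone in $E^1$ that is smooth at its vertex, hence a linear subspace.
\end{proof}

If $i$ is a source of $\Gamma$, the lemma applies to the scaling of $N_i$, with $E^1=\bigoplus_jE_{ij}$. Then $S'=S(M',N')$ is an isolated slice for $N'=\bigoplus_{j\neq i}N_j$, and its graph is $\Gamma\setminus i$. We call it the \textbf{deletion} of $i$.

\begin{lem}\label{fibre}
Suppose the deletion $S'$ is nonzero. The classes in $\Ext^1(M',N_i)$ whose middle term lies in $\OM$ form an $\End M'$-submodule $F$. For $b\in S'^\circ$, the space $\cF_b$ is the preimage of $F$ under $E^1\to\Ext^1(N'_b,N_i)\cong\Ext^1(M',N_i)$.
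\end{lem}
\begin{proof}
The last assertion is the definition of $S$. The map is onto, since $N'_b$ is filtered by the $N_j$ and $\Ext^2=0$. So $F$ is a linear subspace. It is stable under $\Aut M'$, which spans $\End M'$.
\end{proof}

Thus $F$ is the direct sum of subspaces $F_J\subset\Ext^1(J,N_i)$, where $J$ runs over the indecomposable summands of $M'$.

\subsection{Segre cones}

A \textbf{Segre cone} is the cone of decomposable tensors in $R_1\otimes\dots\otimes R_r$. We allow $r=1$, and we write $\cO(1)$ for $\cO(1,\dots,1)$ on the Segre variety. We use the following standard facts.
\begin{itemize}
\item[(S1)] On a linear subspace of a Segre variety, all the projections to the factors but one are constant.
\item[(S2)] A surjective morphism with connected fibres from a Segre variety to a normal variety is the projection to a product of some factors. So if $\cG$ is a subbundle of a trivial bundle on a Segre variety and $\PP(\cG)$ is thereby embedded as a Segre variety, then $\cG$ is a sum of copies of $\cO(-1)$.
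\item[(S3)] The secant variety of $\PP^1\times\PP^a$ is $\PP^{2a+1}$, so $\PP^1\times\PP^a$ has no isomorphic linear projection.
\end{itemize}

Suppose that $(S,0)$ is isomorphic to a Segre cone or a quadric cone. Then $S$ is $T$-equivariantly isomorphic to its tangent cone. Indeed, the weight zero part of the Euler derivation induces the identity on the cotangent space at $0$, so its eigenspaces give a $T$-stable standard grading of $\C[S]$. We may therefore assume that $T$ acts linearly, and in the Segre case that it acts on each $R_l$.

\begin{lem}\label{weights}
Let $S$ be an isolated slice isomorphic to a Segre cone with $r\geq2$ and all $\dim R_l\geq2$. Then $T$ acts nontrivially on at most two of the $\PP(R_l)$. If $\Gamma$ has a 2-path $p\to q\to s$, then after renumbering the factors one of the following holds for $B=\prod_{l\geq2}\PP(R_l)$:
\begin{itemize}
\item[(I)] $T$ acts trivially on $B$;
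\item[(II)] $B=\PP^1$, and there are a vertex $q'\neq q$ and weight vectors $y_1,y_2\in R_1$ and $u_1,u_2\in R_2$ such that $y_1u_1$, $y_2u_1$, $y_1u_2$, $y_2u_2$ belong to the edges $p\to q$, $q'\to s$, $p\to q'$, $q\to s$ respectively.
\end{itemize}
\end{lem}
\begin{proof}
All weights of $\bigotimes R_l$ are positive roots. They have the same length, so differences of weights taken in different factors are orthogonal. A difference of two positive roots has squared length at most $6$, with equality only for the two edges of a 2-path. Such a difference $2\varepsilon_q-\varepsilon_p-\varepsilon_s$ is not a sum of three orthogonal roots. This proves the first assertion.

Now write $2\varepsilon_q-\varepsilon_p-\varepsilon_s$ as a sum of differences from the factors. Suppose there is only one term, and it comes from $R_1$. Only one pair of positive roots has this difference, so (I) holds.

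Otherwise there are two terms, of squared lengths $4$ and $2$, from $R_1$ and $R_2$. The second has inner products $-1$ and $1$ with the two edges, so it is $\varepsilon_q-\varepsilon_{q'}$ for a new vertex $q'$. This gives the four vectors in (II). Only two pairs of positive roots have the difference $\varepsilon_q+\varepsilon_{q'}-\varepsilon_p-\varepsilon_s$, so $\bigotimes_{l\geq2}R_l$ has only two weights. Let $B_1,B_2\subset B$ be the corresponding fixed components. The fixed locus for the blocks $\{p,q\},\{q',s\}$ is the cone over $\PP(R')\times B_1$, where $R'\subset R_1$ contains $y_1$ and $y_2$. It is smooth by Lemma \ref{fixed}, so $B_1$ is a point. Likewise $B_2$ is a point, and $B=\PP^1$.
\end{proof}

\section{Slices in an extension space}

\subsection{Factorization of extensions}

In this subsection $N=V\oplus W$ with $W$ indecomposable, and $S=S(M,N)$ is contained in $\Ext^1(W,V)\subset E$. A point $b\in S$ is an extension $0\to V\to N_b\to W\to0$, and also a morphism $W[-1]\to V$. For an indecomposable summand $J$ of $M$, put $H_J=\Hom(V,J)$ and
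$$\partial_{J,b}:H_J\to\Ext^1(W,J),\qquad h\mapsto hb .$$
The kernel $K_J(b)$ consists of the maps that extend to $N_b$. The rank is $[N,J]-[N_b,J]$, and we denote its value on $S^\circ$ by $v_J$.

\begin{prop}\label{factor}
\begin{itemize}
\item[(1)] A general $f\in\Hom(V,M)$ is the inclusion map of an extension whose class is a general point of $S$.
\item[(2)] $S$ is the closure of the image of a multilinear map.
\item[(3)] For each $J$ and general $b\in S$ there is a linear subspace $\Lambda\subset S$ containing $b$ with the following properties. We have $\im\partial_{J,b'}\subset\im\partial_{J,b}$ for all $b'\in\Lambda$, and the $K_J(b')$ for general $b'\in\Lambda$ sweep out a dense subset of $H_J$. In particular, $v_J\leq\dim\PP(\Lambda)$ if $S\neq0$.
\item[(4)] The rank of $\partial_{J,b}$ equals $v_J$ outside a subset of codimension at least $2$ in $S$.
\item[(5)] If for every $J$ the space $\im\partial_{J,b}$ does not depend on the general point $b$, then $S$ is a linear subspace.
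\end{itemize}
\end{prop}
\begin{proof}
(1) Since $W$ has an open orbit, the injections $V\to M$ with cokernel isomorphic to $W$ form a nonempty open set. The exact sequences $0\to V\to M\to W\to 0$ form a $\C^*$-bundle over this set, and it maps onto $S^\circ$.

(2) Write $M=J_1\oplus\dots\oplus J_t$ with $J_1\preceq\dots\preceq J_t$, and take a general $f=(f_1,\dots,f_t)$. Complete $(f_1,\dots,f_j)$ to a triangle
$$I_j\xrightarrow{q_j}V\to J_1\oplus\dots\oplus J_j\to I_j[1].$$
There are finitely many possibilities for $I_j$, so its isomorphism class is constant on a dense open set of maps $(f_1,\dots,f_j)$. We have $I_0=V$ and $I_t=W[-1]$. By the octahedral axiom $q_j=q_{j-1}p_j$, where
$$I_j\xrightarrow{p_j}I_{j-1}\xrightarrow{f_jq_{j-1}}J_j\to I_j[1]$$
is a triangle. So $b=p_1\cdots p_t$ is in the image of the composition map $\prod_j\Hom(I_j,I_{j-1})\to\Ext^1(W,V)$.

Conversely, a general $p_j'\in\Hom(I_j,I_{j-1})$ has cone $J_j$, by semicontinuity and because $J_j$ has an open orbit. If each $p'_j$ has cone $J_j$, the cone of $p_1'\cdots p_t'$ is an iterated extension with submodule $J_t$ and quotient $J_1$. It splits by (\ref{order}), so $p_1'\cdots p_t'\in S^\circ$.

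(3) Let $J=J_j$ and $r=p_{j+1}\cdots p_t$, and put $\Lambda=q_{j-1}\Hom(I_j,I_{j-1})r$. For $b'\in\Lambda$ we have $\im\partial_{J,b'}\subset\Hom(I_j,J)r$. Equality holds for $b'=b$, because $\Ext^1(J_1\oplus\dots\oplus J_j,J)=0$ makes $H_J\to\Hom(I_j,J)$ surjective. Replacing $f_j$ by a general $h\in H_J$ does not change the class of $I_j$. So there is $p:I_j\to I_{j-1}$ with cone $J$ and $hq_{j-1}p=0$. Then $b'=q_{j-1}pr\in\Lambda\cap S^\circ$ and $h\in K_J(b')$. Thus the vector bundle $K_J$ over $\Lambda\cap S^\circ$ dominates $H_J$, and so does its restriction to any dense open subset.

(4) Let $\cO_L$ have codimension one in $\OM$. Then
$$1=([L,L]-[L,M])+([L,M]-[M,M]).$$
By semicontinuity, each indecomposable summand contributes a nonnegative amount to these brackets. Let $X$ be the largest indecomposable with different multiplicities in $L$ and $M$. By (\ref{order}), $[X,L]-[X,M]$ is the difference of these multiplicities. So it is positive and $X$ is a summand of $L$. Hence the second bracket vanishes, and $[L,J]=[M,J]$.

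(5) Let $V\xrightarrow{f}M\xrightarrow{g}W$ represent a general $b$. By transversality, $T_bS$ contains the kernel of the map $\Ext^1(W,V)\to\Ext^1(M,M)$, $\eta\mapsto f\eta g$. For $\eta\in S$ the hypothesis gives $f_j\eta=h_jb$ for some $h_j$, so $f_j\eta g=0$. Hence $S\subset T_bS$, and the two have the same dimension.
\end{proof}

\subsection{Two indecomposable summands}

We first exclude one variety by a calculation in type $E_8$.

\begin{lem}\label{E8}
If $V,W$ are indecomposable, then no slice in $\Ext^1(W,V)$ is the cone over a Segre variety $\PP^1\times\PP^2\subset\PP^5$.
\end{lem}
\begin{proof}
Suppose $S$ is such a slice. Apply Lemma \ref{derived} to the orientation of $E_8$ towards the branch vertex. Then $E=\C^6$ carries three flags in general position, $A_2\subset A_4$, $B_3$, and four of the five members of a flag $C_1\subset\dots\subset C_5$. The subscripts are dimensions. They form a representation $X$, and the stratum of $x\in E$ is given by the class of $X/\C x$.

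Let $X^0$ be the representation that omits $C_5$. For $x\notin C_5$ the map $C_5\to E/\C x$ is bijective, so the class of $X^0/\C x$ determines that of $X/\C x$. Since $S\not\subset C_5$, it is also the closure of a stratum for $X^0$. So we may assume $X=X^0$. Then the dimension vector of $X/\C x$ is a root, and so is that of $N$.

For a root $\mathbf d$, the complement $D$ of the dense orbit in $rep_Q(\mathbf d)$ is a hypersurface. The determinant of the infinitesimal action $\mathfrak{gl}(\mathbf d)/\C\to rep_Q(\mathbf d)$ is its reduced equation \cite{BM}. At $M$ this map has corank $\dim\Ext^1(M,M)=2$, so $M$ is a singular point of $D$. Moreover $D$ has at most seven components, since the characters of their equations are independent and trivial on the scalars. Each component meets $N+E$ in an irreducible set.

In a basis $e_1,\dots,e_6$ of $E$ we may take
\begin{gather*}
A_2=\langle e_1,e_2\rangle,\quad A_4=\langle e_1,\dots,e_4\rangle,\quad B_3=\langle e_2-e_3,\,e_4-e_5,\,e_6-e_1\rangle,\\
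C_1=\langle e_5-e_6\rangle,\quad C_2=\langle e_5,e_6\rangle,\quad C_3=C_2+\langle e_3-e_4\rangle,\quad C_4=\langle e_3,\dots,e_6\rangle,
\end{gather*}
because this configuration has only scalar endomorphisms. The four hyperplanes $A_2+B_3$, $A_2+C_3$, $A_4+C_1$, $B_3+C_2$ are unions of strata. So are the following three hypersurfaces. Each is the set of $x$ such that the annihilators in $(E/\C x)^*$ of the listed subspaces are linearly dependent.
$$\begin{array}{ll}
A_4,\ B_3,\ C_3: & g_1=x_1x_5-x_6(x_2+x_3+x_4),\\
A_2+C_1,\ B_3+C_1,\ C_4: & g_2=x_1x_3-x_2(x_4+x_5+x_6),\\
A_4,\ B_3,\ C_4,\ A_2+C_2:\quad & g_3=x_1x_3x_5+x_2x_4x_6.
\end{array}$$
These seven hypersurfaces account for all of $D$. So $S$ lies in two of them or in the singular locus of one.

Now $S$ lies in no hyperplane, hence not in the singular locus of a quadric. It is not in the singular locus of a cubic, since the cubic would contain all its secant lines, contrary to (S3). The identities
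$$g_3-x_3g_1=x_6(x_2+x_3)(x_3+x_4),\qquad g_3-x_5g_2=x_2(x_4+x_5)(x_5+x_6)$$
leave only the case $g_1=g_2=0$ on $S$. But $g_1+g_2$ has rank $6$, and a smooth quadric in $\PP^5$ contains no threefold of degree $3$.
\end{proof}

\begin{theo}\label{pure}
Let $V,W$ be indecomposable and let $S\subset\Ext^1(W,V)$ be an isolated slice. Then $Y=\PP(S)$ is a linear subspace or a smooth quadric surface.
\end{theo}
\begin{proof}
We have $Y\subset\PP^5$, and we may assume $d=\dim Y\geq1$. In Proposition \ref{factor}(2), vary one argument at a time. This joins two general points of $Y$ by a chain of lines, taken from finitely many families that each cover $Y$. The classes of these lines span $N_1(Y)$ by \cite[IV.3.13]{Kol}. Also $Y$ is unirational, so its Picard group has no torsion.

\textbf{Case 1}: $Y$ has Picard number one. Then $\cO(1)$ generates the Picard group, since $Y$ contains a line.

Suppose $v_J=1$. The map $\partial_J:H_J\otimes\cO\to\Ext^1(W,J)\otimes\cO(1)$ factors through a line bundle, which must be $\cO$ or $\cO(1)$. In the first case the kernel would be constant, contrary to Proposition \ref{factor}(3). So the image is constant. Therefore, if all $v_J\leq1$, then $Y$ is linear by Proposition \ref{factor}(5).

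If some $v_J\geq2$, then $Y$ contains a plane by Proposition \ref{factor}(3). For $d=2$ the plane is $Y$. For $d=3$ it is a divisor of degree one, so $\deg Y=1$.

There remains a hypersurface $Y\subset\PP(E)=\PP^5$. Then $\OM$ is a hypersurface and its reduced equation is a semi-invariant. The weight spaces of semi-invariants have dimension at most one, and they are spanned by Schofield's determinants \cite{DW}. So there is a module $X$ such that the equation is the determinant of a square matrix with kernel $\Hom(X,L)$ and cokernel $\Ext^1(X,L)$ at $L$. It does not vanish on $N+E$, so $\Hom(X,V)=0=\Ext^1(X,W)$. Then $\Hom(X,N_\eta)$ is the kernel of $\eta_*:\Hom(X,W)\to\Ext^1(X,V)$, which is a square matrix of linear forms in $\eta$. If its size were at least $2$, it would have corank at least $2$ on a cone of codimension at most $4$ in $\C^6$, and $S$ would be singular there. So its size is $1$ and $Y$ is a hyperplane.

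\textbf{Case 2}: $Y$ has Picard number at least two. By the Lefschetz theorem $d$ is $2$ or $3$. Every line $\ell$ in a covering family has $-K_Y\cdot\ell\geq2$. Two such families with independent classes satisfy
$$(-K_Y\cdot\ell_1-1)+(-K_Y\cdot\ell_2-1)\leq d,$$
and equality implies that $Y$ is a product of two projective spaces \cite{ACO,Occ}. If equality holds for some pair, then $Y$ is the Segre variety $\PP^1\times\PP^1$ or $\PP^1\times\PP^2$ by (S3), and Lemma \ref{E8} excludes the second.

Otherwise $d=3$ and all our lines have $-K_Y\cdot\ell=2$. So $-K_Y=\cO(2)$, and $Y$ is a del Pezzo threefold that spans $\PP^5$. Smooth threefolds in $\PP^5$ are linearly normal \cite{Zak}, so $\deg Y=h^0(\cO(1))-2=4$. Then $Y$ is an intersection of two quadrics \cite{Fuj} and has Picard number one, a contradiction.
\end{proof}

\section{Classification of isolated slices}

In this section $S$ is an isolated slice with graph $\Gamma$.

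\subsection{Two bundle structures}\label{twosec}

Suppose $S\subset E_\alpha\oplus E_\beta\oplus E_\gamma$, where two cocharacters of $T$ act by $(a,b,z)\mapsto(sa,tb,stz)$. We allow $E_\gamma=0$. Assume that $S_\alpha=S\cap E_\alpha$ and $S_\beta=S\cap E_\beta$ are nonzero, linearly embedded Segre cones, over $Y_\alpha$ and $Y_\beta$. Lemma \ref{retract} gives bundles with fibres $\cF_b\subset E_\alpha\oplus E_\gamma$ for $b\in S_\beta\setminus0$, and $\cG_a\subset E_\beta\oplus E_\gamma$ for $a\in S_\alpha\setminus0$. Put $C_b=\cF_b\cap E_\gamma$ and $C_a=\cG_a\cap E_\gamma$.

If $(a,b,z)\in S$ and $a,b\neq0$, the fibre of $S$ over $(a,b)$ is both $z+C_a$ and $z+C_b$. So $C_a=C_b$. Let $c$ be the generic dimension of this space, and let $Y_\alpha^\circ$, $Y_\beta^\circ$ be the open sets where the dimension is $c$. Let $Z\subset Y^\circ_\alpha\times Y_\beta^\circ$ be the set of pairs coming from points of $S$. Because $C_a=C_b$, it is a projective bundle over both $Y^\circ_\alpha$ and $Y^\circ_\beta$. The fibres $Z_b=\PP(\pr_\alpha\cF_b)$ and $Z_a=\PP(\pr_\beta\cG_a)$ are linear subspaces.

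Using (S1), write $Y_\alpha=\PP(R_\alpha)\times B_\alpha$, where $\PP(R_\alpha)$ is the factor along which the $Z_b$ lie. If the $Z_b$ are points, we take $R_\alpha=\C$ and $B_\alpha=Y_\alpha$. Write $Y_\beta=\PP(R_\beta)\times B_\beta$ in the same way.

\begin{prop}\label{two}
There is a variety $B^\circ$, open in both $B_\alpha$ and $B_\beta$, such that $Y^\circ_\alpha=\PP(R_\alpha)\times B^\circ$, $Y^\circ_\beta=\PP(R_\beta)\times B^\circ$, and $Z$ is a family of subvarieties $Z_u\subset\PP(R_\alpha)\times\PP(R_\beta)$, $u\in B^\circ$. The space $C_a=C_b=:C_u$ depends only on $u$. Either every $Z_u$ is the whole product, or $\dim R_\alpha=\dim R_\beta\geq3$ and every $Z_u$ is defined by a perfect pairing.
\end{prop}
\begin{proof}
Call two points of $Y_\beta^\circ$ equivalent if a chain of spaces $Z_a$ joins them. Let $P=\PP(R_\beta)\times\{u\}$ meet $Y^\circ_\beta$. We claim that $P$ is a single class, and we may assume $\dim Z_a>0$. Both projections of $Z$ are smooth and proper with connected fibres. So the relation on $P\cap Y^\circ_\beta$ is a closed irreducible subvariety of the square, and the classes are complete.

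If the general class is smaller than $P$, then the map to the Chow variety gives a nonconstant rational function $\varphi$ on $P$ that is constant on general classes (cf. \cite[IV.4.16]{Kol}). The pullback of $\varphi$ to the preimage of $P$ in $Z$ is a rational function of $a$ alone. So $\varphi$ is a unit along a general $Z_a\subset P$. But its zero divisor meets every line of $P$. This proves the claim.

The same holds for $Y^\circ_\alpha$. So $B_\alpha$ and $B_\beta$ contain a common open set $B^\circ$ parametrizing the classes, and $C_b$ is constant on each class.

If $R_\alpha$ or $R_\beta$ is $\C$, then $Z_u$ is the whole product. Otherwise $Z_u$ is the projectivization of a subbundle of $R_\alpha\otimes\cO$ on $\PP(R_\beta)$. Let $\mathcal Q$ be the quotient bundle and $\kappa$ its rank, and define $\mathcal Q'$ on $\PP(R_\alpha)$ likewise. Twisting the normal bundle of $Z_u$ by $\cO(-1,-1)$ gives the pullback of $\mathcal Q(-1)$, and also that of $\mathcal Q'(-1)$. Hence $\mathcal Q(-1)$ becomes trivial on the projective variety of chains of a fixed length from a fixed point, when pulled back by the endpoint. For long chains the endpoint map is surjective. So $\mathcal Q(-1)$ is trivial on every line, and therefore trivial.

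The surjection $R_\alpha\otimes\cO\to\cO(1)^{\oplus\kappa}$ shows that $Z_u$ is defined by a $\kappa$-dimensional space of bilinear forms, each nonzero member of which injects $R_\beta$ into $R_\alpha^*$. If $\kappa>0$, symmetry gives $\dim R_\alpha=\dim R_\beta$. Then $\kappa=1$, since a pencil of square matrices has a singular member. Finally $\dim R_\alpha\geq3$ because $\dim Z_b>0$.
\end{proof}

\subsection{Graphs without 2-paths}

\begin{prop}\label{bip}
If $\Gamma$ has no 2-path, then $S$ is a linearly embedded Segre cone.
\end{prop}
\begin{proof}
The scaling of the sources shows that $S$ is a cone. We use induction on $n$. By Lemma \ref{fixed} and Theorem \ref{pure}, we may assume that $\Gamma$ is connected and $n\geq3$. By duality, we may assume that there are at least two sinks. Fix a sink $k$. Let $E_\alpha$ be the sum of the $E_{ij}$ over the edges ending at $k$, and $E_\beta$ the sum over the other edges.

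By induction Proposition \ref{two} applies, with $E_\gamma=0$. Then $B_\alpha=B^\circ=B_\beta=:B$, and a morphism from $B$ to the affine variety of perfect pairings up to scalars is constant. So $S$ is the cone over $\PP(R_\alpha\oplus R_\beta)\times B$, or else
$$S=\{(x\otimes u,\,y\otimes u)\mid\langle x,y\rangle=0,\ [u]\in B\}$$
with $\dim R_\alpha=\dim R_\beta\geq3$. We must exclude the second case.

Fix a $T$-fixed point $[u]$. The pairing of $R_\alpha\otimes u$ with $R_\beta\otimes u$ has a weight $\varepsilon_i+\varepsilon_p-\varepsilon_k-\varepsilon_q$, where $i,p$ are sources and $q\neq k$ is a sink.

\textbf{Case 1}: $i\neq p$. The edge $i\to k$ is paired with $p\to q$, and $p\to k$ with $i\to q$. For one of these pairs, say the first, the weight spaces have dimension at least $2$. They meet $S$ in an irreducible quadric, which lies in one component of the fixed locus for $\{i,k\},\{p,q\}$. This component is a product by Lemma \ref{fixed}. So it contains the sum of the two weight spaces, on which the pairing is not zero. This is a contradiction.

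\textbf{Case 2}: $i=p$. Replace $S$ by the component of the fixed locus for $\{i,k,q\}$ that contains the quadric over $u$. It has the same form, with $B$ replaced by a fixed component. Now $n=3$, and Theorem \ref{pure} for $S_\beta$ shows that $B$ is a point. Put $V=N_i$ and $W=N_q$. Then $S_\beta=R_\beta\subset\Ext^1(W,V)$, and $\cF_b=b^\perp\subset R_\alpha\subset\Ext^1(N_k,V)$.

Let $M'$ be the generic module of $S_\beta$. By the dual of Lemma \ref{fibre}, for $b\in S_\beta^\circ$ the space $\cF_b$ consists of the $x$ with $K_J(b)x\subset F_J$ for all summands $J$ of $M'$, where $F_J\subset\Ext^1(N_k,J)$. As $\cF_b\neq R_\alpha$, there are $J$ and a linear form $w$ vanishing on $F_J$ such that
$$\pi:H_J\to R_\alpha^*=R_\beta,\qquad\pi(h)(x)=w(hx),$$
is nonzero. We have $\pi(K_J(b))\subset\C b$. The spaces $K_J(b)$ sweep out a dense subset of $H_J$, so the image of $\pi$ contains a general $b$, and $\pi$ is onto.

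Proposition \ref{factor}(3) gives $\pi(H_J)\subset\Lambda$. Hence $\Lambda=R_\beta$, and $\im\partial_{J,b}$ is constant. By Proposition \ref{factor}(4), on a general line in $\PP(R_\beta)$ we obtain $(H_J\otimes\cO)/K_J\cong\cO(1)^{\oplus v_J}$. But $\pi$ maps this bundle onto $(R_\beta\otimes\cO)/\cO(-1)$, which has a trivial summand on the line because $\dim R_\beta\geq3$. This is a contradiction.
\end{proof}

\subsection{Graphs with one source and one sink}

\begin{prop}\label{three}
Suppose $n\geq3$ and the edges of $\Gamma$ are $1\to j$ and $j\to n$ for $1<j<n$, and possibly $1\to n$. Then $S$ is isomorphic to a Segre cone or to $\Theta(r)$ with $r\geq3$.
\end{prop}
\begin{proof}
Put $U=N_1$, $V=\bigoplus_{1<j<n}N_j$ and $W=N_n$, and let
$$E_\alpha=\Ext^1(V,U),\qquad E_\beta=\Ext^1(W,V),\qquad E_\gamma=\Ext^1(W,U).$$
By Proposition \ref{bip} we are in the situation of Section \ref{twosec}.

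Suppose first that $B^\circ$ is a point. Then $S$ is stable under translation by $C_u$, so it is smooth if $c>0$. If $c=0$, then $z$ is a section of $E_\gamma\otimes\cO_Z(1,1)$, and hence a bilinear function of $(a,b)$. So $S$ is isomorphic to its projection, which is $R_\alpha\oplus R_\beta$ or $\Theta(\dim R_\alpha)$. From now on let $e=\dim B^\circ>0$.

\textbf{Step 1}: $B_\alpha$ is a projective space, and $Z_u$ is the whole product. Let $M'=\bigoplus J_j$ be the generic module of $S_\beta$. Take a general $f=(f_j):V\to M'$, with class $b$ lying over $u\in B^\circ$. By Lemma \ref{fibre},
$$\pr_\alpha\cF_b=\sum\nolimits_jF_{J_j}f_j\subset R_\alpha\otimes u .$$
Each nonzero term determines $u$. The $f_j$ vary independently and $u$ is not constant, so there is only one nonzero term, say for $J=J_j$.

For $\eta\in F_J$, the space $\eta H_J$ is zero or is a linear subspace of $S_\alpha$ that dominates $B_\alpha$. By (S1) we get $B_\alpha=\PP(R)$ with $\dim R=e+1$, and $\eta h=x(\eta)\otimes\pi(h)$ for a linear surjection $\pi:H_J\to R$. We can use the same $\pi$ for all $\eta$, since pointwise proportional linear maps of rank at least $2$ are proportional. Thus $\pr_\alpha\cF_b=x(F_J)\otimes u$. This excludes the perfect pairing, and $x(F_J)=R_\alpha$.

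\textbf{Step 2}: $Y_\beta\setminus Y_\beta^\circ$ has codimension at least $2$. Let $\Omega\subset S_\beta\setminus0$ be the open set where $\partial_{J,b}$ has rank $v_J$. Over $\Omega$ the spaces $\Hom(N'_b,J)$ form a vector bundle, where $N'=V\oplus W$. For $\eta\in F_J$ and $\varphi\in\Hom(N'_b,J)$, the middle term of $\eta\varphi$ lies in $\OM$. This holds for $b\in S_\beta^\circ$ by Lemma \ref{fibre}, and on $\Omega$ by continuity. Hence
\begin{equation}\label{incl}
R_\alpha\otimes\pi(K_J(b))\subset\pr_\alpha\cF_b\qquad\text{for all }b\in\Omega .
\end{equation}
Take $\Lambda$ from Proposition \ref{factor}(3). For general $b'\in\Lambda$, lying over $u'$, (\ref{incl}) gives $\pi(K_J(b'))\subset u'$. As $\pi$ is onto, $u'$ is not constant. By (S1) we obtain $v_J\leq\dim\PP(\Lambda)\leq e$. Thus $\dim K_J(b)>\dim\ker\pi$, and $\pi(K_J(b))\neq0$ for all $b$. By (\ref{incl}), $\pr_\alpha\cF_b$ has its generic dimension on all of $\Omega$. The assertion follows from Proposition \ref{factor}(4).

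Steps 1 and 2 and their duals show that $B^\circ$ is open in two projective spaces, with complements of codimension at least $2$. So we may identify $B_\alpha=B_\beta=\PP(R)$.

\textbf{Step 3}: $C_u=R_\gamma\otimes u$ for a subspace $R_\gamma\otimes R\subset E_\gamma$. We may assume $c>0$. For $z\in C_u$, the slice contains $z+R_\alpha\otimes u$ and $z+R_\beta\otimes u$. Let $S_\gamma$ be the component of $S\cap E_\gamma$ that contains all the $C_u$. On $S_\gamma\setminus0$ the cocharacter $(s,t)=(s,s^{-1})$ splits the tangent bundle:
$$T_zS=A_z\oplus A'_z\oplus T_zS_\gamma,\qquad A_z\subset E_\alpha,\quad A'_z\subset E_\beta .$$
Suppose a general $z\in\bigcup C_u$ lies in a $\delta$-dimensional family of spaces $C_u$. The three summands then have dimensions at least $\dim R_\alpha+\delta$, $\dim R_\beta+\delta$ and $c+e-\delta$. But $\dim S=\dim R_\alpha+\dim R_\beta+c+e$. So $\delta=0$, the $C_u$ are dense in $S_\gamma$, and $A_z=R_\alpha\otimes u$ for general $z$.

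The bundle $A_z$ therefore defines a morphism $\PP(S_\gamma)\to\PP(R)$ with general fibre $\PP(C_u)$. By Lemma \ref{fixed} and Theorem \ref{pure}, $\PP(S_\gamma)$ is a Segre variety. Now apply (S2).

\textbf{Step 4}: For $u\in B^\circ$, the class of $z$ modulo $C_u$ is a bilinear function of $a\in R_\alpha\otimes u$ and $b\in R_\beta\otimes u$. This gives a section over $B^\circ$ of
$$(R_\alpha\otimes R_\beta)^*\otimes\big((E_\gamma\otimes\cO)/(R_\gamma\otimes\cO(-1))\big)\otimes\cO(2).$$
It extends to $\PP(R)$. Since $H^1(\cO(1))=0$, it comes from a bilinear map $\theta:(R_\alpha\otimes R)\times(R_\beta\otimes R)\to E_\gamma$. The substitution $z\mapsto z-\theta(a,b)$ takes $S$ to the Segre cone in $(R_\alpha\oplus R_\beta\oplus R_\gamma)\otimes R$.
\end{proof}

\subsection{Adding a source}

Let $i$ be a source of $\Gamma$, with deletion $S'$ and bundle $\cF\subset E^1\otimes\cO$ of rank $r$ on $S'\setminus0$. In a weight basis of $E^1$, the Pl\"ucker coordinates of $\cF$ are homogeneous sections generating $\det\cF^*$. For a set $I$ of vertices, let $\deg_I$ be the degree for the cocharacter that scales the $N_j$ with $j\in I$. A coordinate on $E_{pq}$ has degree $1_I(p)-1_I(q)$.

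\begin{lem}\label{plucker}
Let $X\subset S'$ be an irreducible $T$-stable closed subvariety whose graph has a 2-path. Let $I_1\subset\dots\subset I_t$ be sets of vertices such that no edge of $X$ enters any $I_l$ from outside. Then some Pl\"ucker coordinate $P$ is nonzero on $X\setminus0$ and satisfies $\deg_{I_l}P\leq\deg_{I_l}\sigma$ for all $l$ and all nonzero homogeneous sections $\sigma$ of $\det\cF^*$ on $X\setminus0$.
\end{lem}
\begin{proof}
Fix $I=I_l$. Every function on $X$ has $\deg_I\geq0$. The two edges of a 2-path cannot both leave $I$, so some coordinate function $x\neq0$ on $X$ has $\deg_Ix=0$. For large $\nu$, the section $x^\nu\sigma$ is a $\C[X]$-linear combination of Pl\"ucker coordinates. Hence one of them is nonzero on $X$ and has degree at most $\deg_I\sigma$.

The Pl\"ucker coordinates that are nonzero on $X$ are the bases of a matroid. Minimizing $\deg_I$ means taking as many basis vectors as possible from $\bigoplus_{j\in I}E_{ij}$. The sets $I_l$ are nested, so the greedy algorithm does this for all $l$ at once.
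\end{proof}

\begin{prop}\label{add}
Suppose $\Gamma$ is connected, $\Gamma\setminus i$ has a 2-path, and $S'$ is isomorphic to a Segre cone or to $\Theta(r')$ with $r'\geq3$. Then $S$ is isomorphic to a Segre cone.
\end{prop}
\begin{proof}
We have $r\geq1$, because $\Gamma$ is connected.

Suppose $S'$ is an affine space or $\Theta(r')$. It is factorial, so the sections of $\det\cF^*$ form a free $\C[S']$-module of rank one. Lemma \ref{plucker} with $I_l=\{1,\dots,l\}$ shows that a Pl\"ucker coordinate generates this module. So $\cF$ extends to a subbundle over $S'$, whose total space is $S$. As $S$ is isolated and $r\geq1$, both $S'$ and $S$ are smooth.

Now let $S'$ be a singular Segre cone, and take $R_1$ and $B$ from Lemma \ref{weights}. The total space $\widetilde X$ of $R_1\otimes\cO_B(-1)$ resolves $S'$. The fibre over $0$ is the zero section $B$, which has codimension at least $2$. So $\det\cF^*$ and the Pl\"ucker coordinates extend to $\widetilde X$.

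\textbf{Step 1}: The Pl\"ucker coordinates have no common zero on $B$. In case (I), every fibre $R_1\otimes u$ is a $T$-stable affine space whose graph has a 2-path, and the previous argument applies to it.

In case (II), let $X$ be the cone over $\PP^1\times\PP^1$ given by $y_1,y_2,u_1,u_2$, and use the same letters for the dual coordinates. There is an integer $d$ such that the sections of $\det\cF^*$ on $X\setminus0$ are spanned by the monomials whose degree in $u$ exceeds their degree in $y$ by $d$. Up to constants, the degrees for $\{p\}\subset\{p,q\}\subset\{p,q,q'\}$ are the exponents of $y_1$, $u_2$, $y_2$. Each of these exponents is zero for some monomial. By Lemma \ref{plucker}, $d\geq0$ and $u_1^d$ is a Pl\"ucker coordinate on $X$, up to a scalar. By symmetry so is $u_2^d$, and these two have no common zero.

Thus $\cF$ extends to a subbundle of $E^1\otimes\cO_{\widetilde X}$. Its total space $\widetilde S$ is proper and birational over $S$, and contracts no divisor. So $\widetilde S\to S$ is an isomorphism over the smooth variety $S\setminus0$. In particular, $\PP(\cF|_B)\to\PP(E^1)$ is an embedding.

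\textbf{Step 2}: $\cF|_B\cong\cO(-1)^{\oplus r}$, and $(E^1)^*\to H^0(B,\cF^*)$ is onto. In case (I), $\cF|_B$ is a sum of subbundles $\cF_j\subset E_{ij}\otimes\cO$, and $\PP(\cF_j)=\PP(S\cap E_{ij})$. This is a Segre variety by Lemma \ref{fixed} and Theorem \ref{pure}, so (S2) gives both assertions.

In case (II), $\cF|_B$ is a sum of equivariant line bundles $\cO(-l)$ on $\PP^1$. Here $l\geq1$, because of the embedding. The weights of such a bundle at the two fixed points differ by $\pm l(\varepsilon_q-\varepsilon_{q'})$. Both weights have the form $\varepsilon_i-\varepsilon_j$, so $l=1$. The second assertion follows from (S3).

\textbf{Step 3}: Since $H^1(B,\cO(j))=0$ for $j\geq0$, the theorem on formal functions shows that the sections of $\cF(1)|_B$ extend to $\widetilde X$. Extend a homogeneous basis homogeneously. The set where the extensions fail to be a basis is closed, $T$-stable and disjoint from $B$, so it is empty. Hence $\widetilde S$ is the total space of $(R_1\oplus\C^r)\otimes\cO_B(-1)$, and $H^0(\widetilde S,\cO)$ is the coordinate ring of the Segre cone over $\PP(R_1\oplus\C^r)\times B$.

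This ring is generated over $\C[S']$ by the module $H^0(\widetilde X,\cF^*)$, whose fibre at $0$ is $H^0(B,\cF^*)$. By Step 2 and Nakayama's lemma, the coordinates on $E^1$ generate that module. So the ring is $\C[S]$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{MAIN}
Every isolated slice of a Dynkin quiver $Q$ is an affine space or is isomorphic to one of the cones (1)--(4) of Theorem \ref{intro1}. The vertices of different cones in this list are not smoothly equivalent.
\end{theo}
\begin{proof}
We first show by induction on $n$ that $S$ is isomorphic to a Segre cone or to $\Theta(r)$ with $r\geq3$. By Lemma \ref{fixed} and Proposition \ref{bip}, we may assume that $\Gamma$ is connected and has a 2-path. If a 2-path survives the deletion of some source or sink, we apply Proposition \ref{add} or its dual. Otherwise every source and every sink lies on every 2-path. Then there is one source and one sink, and every other vertex is the middle of a 2-path between them and lies on no other edge. So Proposition \ref{three} applies.

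Let $S$ be a Segre cone with at least three factors. By Lemma \ref{weights} it is the cone over $\PP(R_1)\times\PP(R_2)\times B$, where $T$ acts trivially on $B$. Choose weight spaces $R_1'\subset R_1$ and $R_2'\subset R_2$. The cone over $\PP(R_1')\times\PP(R_2')\times B$ belongs to a single edge $p\to q$, and it is the fixed locus for the block $\{p,q\}$. By Lemma \ref{fixed} it is an isolated slice with two summands. By Theorem \ref{pure} and Lemma \ref{derived}, either $B=\PP^c$ with $c<m(Q)$, or $B=\PP^1\times\PP^1$ and $m(Q)\geq4$. This gives the list.

Smoothly equivalent points have the same tangent cone up to a linear factor. For a cone with an isolated singularity, the linear factor is recovered as the singular locus. So the cones in the list are pairwise inequivalent.
\end{proof}

\section{Realization and some corollaries}

\subsection{Realization of the cones}

\begin{prop}\label{occur}
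Let $Q\neq A_1$. Every cone in (1)--(3) of Theorem \ref{intro1} is a generic singularity of a quiver locus of $Q$. So is every cone in (4), if $Q$ has a directed path of length two.
\end{prop}
\begin{proof}
Let $V,W$ be indecomposable, and let $S_0\subset\Ext^1(W,V)$ be a nonzero isolated slice with generic module $M_0$. Put
$$N=V^{\oplus(a+1)}\oplus W^{\oplus(b+1)},\qquad M=V^{\oplus a}\oplus W^{\oplus b}\oplus M_0 .$$
Then $E=\C^{a+1}\otimes\C^{b+1}\otimes\Ext^1(W,V)$. The first two flattenings of $\xi\in E$ have ranks $a+1-[N_\xi,V]$ and $b+1-[W,N_\xi]$. If $N_\xi\cong M$, both ranks are one, so $\xi=x\otimes y\otimes\eta$. For such a tensor, $N_\xi$ is the sum of $V^{\oplus a}\oplus W^{\oplus b}$ and the middle term of $\eta$. Hence $S(M,N)$ is the cone over $\PP^a\times\PP^b\times\PP(S_0)$.

For (1), take the simple modules at the ends of an arrow. For (2), take $S_0=\Ext^1(W,V)$ of dimension $c+1$. This space exists by Lemma \ref{derived}, because $c+1$ is a coefficient of a root.

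For (3), consider the highest root of $E_7$, which is also a root of $E_8$, with all arrows pointing towards the branch vertex. The space $\C^4$ at that vertex contains three planes in general position. Their annihilators in $(\C^4/\C x)^*$ are dependent exactly when $x$ lies on the smooth quadric through the three corresponding skew lines. So this quadric is the closure of a stratum, and Lemma \ref{derived} transports it to $Q$.

For (4), put the dimensions $(1,r,1)$ on the path and zero elsewhere. The representations with zero composition form the quiver locus $\Theta(r)$.
\end{proof}

\begin{examp}
Let $Q$ be $D_4$ with all arrows pointing to the centre, and $\mathbf d=(4;2,2,2)$. A representation with injective maps gives three planes in $\C^4$. Let $M$ be given by three distinct planes that contain a common line and lie in a common hyperplane, and let $N$ be given by three equal planes. This is the construction above with $a=b=1$, where $V$ and $W$ have dimension vectors $(1;0,0,0)$ and $(1;1,1,1)$. Here $\dim\Ext^1(W,V)=2$. So $\overline{\cO_N}$ is a component of the singular locus of $\OM$, of codimension $4$, with generic singularity $\Sigma(1,1,1)$.
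\end{examp}

\subsection{Some corollaries}

All the cones in Theorem \ref{intro1} have dimension at least three, which recovers Zwara's theorem \cite{Z2}. The only one of dimension three is $\Sigma(1,1)$, and the only ones of dimension four are $\Sigma(2,1)$ and $\Sigma(1,1,1)$.

\begin{coro}
Let $Q$ be a Dynkin quiver and let $\cO_N$ have codimension three in $\OM$. Then $\OM$ is smooth at $N$, or is smoothly equivalent there to the ordinary double point $x_1x_2=x_3x_4$. Along a component of the singular locus of codimension four, the generic singularity is $\Sigma(2,1)$ or $\Sigma(1,1,1)$.
\end{coro}

The last corollary concerns the extension of Zelevinsky maps to other Dynkin types, which was suggested in \cite{XZ}.

\begin{coro}\label{hier}
Let $c=m(Q)-1\geq1$. The singularity $\Sigma(c,c,c)$ occurs in a quiver locus of $Q$, and at no point of a quiver locus of a Dynkin quiver $Q'$ with $m(Q')<m(Q)$. In particular, every quiver of type E has a locus with a singularity that occurs in no Schubert variety of a type A flag variety or of a product of two Grassmannians.
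\end{coro}
\begin{proof}
If a point of a quiver locus is smoothly equivalent to an isolated singularity, then so are all nearby singular points. So this singularity is generic, and Theorem \ref{intro1} applies. By \cite{BZ}, the singularities of the two classes of Schubert varieties are those of the quiver loci of types A and D respectively.
\end{proof}

\end{document}
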